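# A unique limit cycle and recurrent acceleration in interacting non-minimal scalar non-metricity cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flat Friedmann–Robertson–Walker (FRW) universe in scalar non-metricity gravity with the dark-sector interaction $\mathcal Q=\eta H\rho$, $\eta>0$. Roy and Paul proposed that this model passes through inflation, a stiff era, a matter era, late acceleration and final deceleration. We prove that this history follows a periodic orbit. In the minimally coupled limit we determine the global dynamics wherever the scaling solution exists. A periodic orbit exists exactly between a Hopf threshold and a lower threshold, which is zero for steep potentials. It is unique, hyperbolic and repelling, and it bounds the basin of the scaling solution. All orbits outside it but one end in a finite-time singularity. We obtain the length of each epoch for weak interaction. For general couplings tending to a constant and asymptotically exponential potentials, we classify all futures of a field rolling towards the asymptotic region. Open sets of solutions repeat the cycle any prescribed number of times before settling on the scaling solution.

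## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1], and recent baryon acoustic oscillation data suggest that dark energy may evolve [2]. It is therefore natural to ask whether the present acceleration is temporary, and whether the same field could have caused earlier accelerated epochs. A scalar field with an exponential potential is the simplest setting for this question [3].

In symmetric teleparallel gravity the field can be coupled to the non-metricity scalar [4]. In the coincident gauge, the flat FRW equations agree with those of teleparallel dark energy [5]. Their critical points have been studied with and without dark-sector interactions [6,7], and other connection branches are under investigation [8].

Roy and Paul [9] considered an exponential coupling, an exponential potential and the interaction $\mathcal Q=\eta H\rho$. From linear analysis and numerical integration they proposed the chain $F_1\to F_4\to F_m\to F_c\to F_7$. Its members represent inflation, kinetic domination, matter domination, late acceleration and a decelerating scaling solution.

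For a minimally coupled field, this interaction was studied by Billyard and Coley [10] and by Böhmer et al. [11], who mapped the stability region of the scaling solution numerically. Pérez et al. [12] pointed out that orbits can end on the line $\dot\phi=0$. Recurrent behaviour is known in other models. Examples are a non-periodic approach to a heteroclinic cycle for a different interaction [10], modulated potentials [13], and nonlinearly coupled fluids [14]. We know of no earlier proof of existence or uniqueness of a periodic orbit for the present interaction.

In this paper we replace the local analysis by a global one. The points $F_m$ and $F_c$ turn out not to be equilibria of the field equations. The proposed history nevertheless occurs, because solutions follow a periodic orbit. Theorem 1 gives the exact existence range of this orbit and the fate of all other orbits. Theorem 2 gives the lengths of its epochs, and Theorem 3 treats non-minimal couplings. We use the Liénard form of predator–prey systems [15] and adapt Zhang's comparison of divergence integrals [16].

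Section 2 states the field equations and section 3 constructs the dynamical system. Section 4 contains the theorems and their proofs. Section 5 summarizes the results.

## 2 The field equations

Let $A(\phi)$ multiply the non-metricity scalar in the action, and let $V(\phi)$ be the potential of a canonical field. For dust of density $\rho$, the flat FRW equations in the coincident gauge are [4,9]

$$3AH^2=\rho+\tfrac12\dot\phi^2+V,\qquad 2\frac{d}{dt}(AH)=-\rho-\dot\phi^2, \tag{2.1}$$

$$\dot\rho+3H\rho=\eta H\rho,\qquad \dot\phi\left(\ddot\phi+3H\dot\phi+V_{,\phi}+3A_{,\phi}H^2\right)=-\eta H\rho. \tag{2.2}$$

We take $H>0$, $\rho>0$ and $0<\eta<3$. By (2.2), $\dot\phi$ cannot vanish on a regular solution. We study the branch $\dot\phi>0$, which contains the chain of [9].

We assume that $A$ and $V$ are positive $C^2$ functions on an interval $(\phi_-,\infty)$, and that

$$A\to1,\qquad A_{,\phi}\to0,\qquad V_{,\phi}/V\to-\beta<0\qquad(\phi\to\infty). \tag{2.3}$$

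This includes the model of [9],

$$A=1+\mathcal F_0e^{-\alpha\phi},\qquad V=V_0e^{-\beta\phi},\qquad\alpha,\beta>0, \tag{2.4}$$

for either sign of $\mathcal F_0$. Throughout,

$$k=3-\eta,\qquad b=\sqrt6\,\beta .$$

## 3 Dynamical system for the model

Define

$$x=\frac{\dot\phi}{\sqrt{6A}\,H},\qquad Y=\frac{V}{3AH^2},\qquad\Omega=\frac{\rho}{3AH^2},\qquad x^2+Y+\Omega=1,$$

and put

$$\varepsilon=3\Omega+6x^2,\qquad B=-\sqrt{6A}\,(\ln AV)_{,\phi},\qquad M=-\sqrt{6A}\,(\ln A)_{,\phi}.$$

A prime denotes $d/dN$, where $N=\ln a$. With $K=AH$ we have $(\ln K^2)'=-\varepsilon$, $Y=AV/3K^2$ and $\Omega=A\rho/3K^2$. Therefore

$$\phi'=\sqrt{6A}\,x,\qquad(\ln Y)'=\varepsilon-Bx,\qquad(\ln\Omega)'=\varepsilon-k-Mx, \tag{3.1}$$

$$2xx'=x(B-6x)Y-(3x^2+\eta-Mx)\Omega . \tag{3.2}$$

The deceleration parameter is $q=-1+\varepsilon/2-Mx$. The matter fraction used in [9] is $\Omega_m=A\Omega$. The pair $(x,\Omega)$ lies in

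$$\mathcal D=\{x>0,\ Y>0,\ \Omega>0\}.$$

The right-hand sides of (3.1) are bounded on bounded forward intervals of $N$. A solution can therefore end at a finite value $N_s$ only by reaching the **wall** $x=0$, $\Omega>0$. There (3.2) gives

$$x^2\simeq\eta\,\Omega(N_s)\,(N_s-N).$$

The wall is reached at finite cosmic time, with finite $H$ and $\dot H$, but $\ddot\phi\to-\infty$. Continuation would require $\dot\phi^2<0$.

The points $F_m$ and $F_c$ of [9] lie on this wall. They become equilibria when the equations are multiplied by $x^2$. Multiplication by $x$ already removes the pole, and shows that the flow is transverse to the wall.

As $\phi\to\infty$ we have $B\to b$ and $M\to0$. We call the system with $B=b$ and $M=0$ the **planar system**. It is exact for (2.4) with $\mathcal F_0=0$. In the time $ds=dN/2x$ it is polynomial:

$$\frac{dx}{ds}=x(b-6x)Y-(3x^2+\eta)\Omega,\qquad\frac{d\Omega}{ds}=2x\Omega(\varepsilon-k). \tag{3.3}$$

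The ratio $v=\Omega/Y$ satisfies $(\ln v)'=bx-k$. In the time $d\tau=dN/(1+v)$, the planar system takes the predator–prey form

$$\frac{dx}{d\tau}=P(x)\,[\Phi(x)-v],\qquad\frac{dv}{d\tau}=v(1+v)\,g(x), \tag{3.4}$$

where

$$P=\frac{(1-x^2)(3x^2+\eta)}{2x},\qquad\Phi=\frac{x(b-6x)}{3x^2+\eta},\qquad g=bx-k.$$

We call the curve $v=\Phi(x)$ the nullcline. Let $x_m>0$ and $-x_0<0$ be the roots of $3bx^2+12\eta x-\eta b$. Then $x_m<\sqrt{\eta/3}$, and

$$f:=-P\,\Phi_{,x}=R(x)(x-x_m),\qquad R=\frac{3b(1-x^2)(x+x_0)}{2x(3x^2+\eta)}. \tag{3.5}$$

Thus $\Phi$ has a single maximum $\Phi_m=\Phi(x_m)$. The function $R$ is positive and strictly decreasing on $(0,1)$, with $R(1)=0$.

In the coordinates $\xi=\int dx/P$ and $r=\ln[v/(1+v)]$, the system becomes

$$\frac{d\xi}{d\tau}=\Phi-v,\qquad\frac{dr}{d\tau}=g. \tag{3.6}$$

Its divergence is $-f$.

## 4 Critical points and the global analysis

The scaling solution exists when $\eta>\eta_0:=\max(0,3-\beta^2)$. Otherwise $\mathcal D$ contains no critical point, and hence no periodic orbit. From now on we assume $\eta_0<\eta<3$. Sections 4.1–4.3 concern the planar system.

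### 4.1 Critical points

Table 1 lists all critical points of (3.3) in $\overline{\mathcal D}$, with the labels of [9].

| Point | $(x,\Omega)$ | Existence | $q$ |
|---|---|---|---|
| $F_1$ | $(0,0)$ | always | $-1$ |
| $F_4$ | $(1,0)$ | always | $2$ |
| $F_5$ | $(b/6,\,0)$ | $b<6$ | $\beta^2/2-1$ |
| $F_7$ | $(x_*,\ k/3-2x_*^2)$, $x_*=k/b$ | $\eta>\eta_0$ | $(1-\eta)/2$ |

*Table 1. Critical points of the planar system.*

- **Critical point $F_1$.** The eigenvalues are $b$ and $0$, and the unstable manifold is the edge $\Omega=0$. On the centre manifold, $x=\eta\Omega/b+O(\Omega^2)$ and $d\Omega/ds=-(2k\eta/b)\Omega^2+O(\Omega^3)$. This is a saddle-node whose two hyperbolic sectors lie in $\Omega>0$ [17]. Exactly one orbit $\mathcal S$ of $\mathcal D$ tends to $F_1$, and none comes from it. On $\mathcal S$, $x$ decays exponentially in $N$, so the field stalls and the future is de Sitter.

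- **Critical point $F_4$.** For $b<6$ this point is a source. For $b\ge6$, no orbit of $\mathcal D$ tends to it in either time direction. Indeed, $(\ln\Omega)'$ is close to $3+\eta>0$ there, which excludes convergence in the future. Convergence in the past would make $\Omega$ integrable in $N$, and then $(\ln Y)'\le3\Omega$ would keep $Y$ away from zero.

- **Critical point $F_5$.** This is a saddle. Its stable manifold lies in $\Omega=0$, and its unstable eigenvalue in the time $N$ is $\nu=\beta^2-k>0$. We write $\mathcal U$ for its unstable orbit in $\mathcal D$.

- **Critical point $F_7$.** The linearization of (3.6) has positive determinant and trace $-f(x_*)$. Hence $F_7$ is a hyperbolic sink exactly when $x_*>x_m$. This condition reads $2\beta^2\eta<3(3-\eta)(1+\eta)$, or
$$\eta<\eta_H:=\tfrac13\left[3-\beta^2+\sqrt{(3-\beta^2)^2+27}\right]. \tag{4.1}$$
One has $\eta_0<\eta_H<3$. For $\eta\ge\eta_H$, put $c=R(x_m)/b$. Then
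$$cg-f=R(x_m)(x_m-x_*)+[R(x_m)-R(x)](x-x_m)>0\qquad(x\ne x_m).$$
The flow therefore expands the area $e^{cr}d\xi\,dr$. By Dulac's criterion there is no periodic orbit. Moreover $F_7$ is a repeller, including at $\eta=\eta_H$, where it is a weak focus.

**Lemma 1.** *The only possible closed chain of connecting orbits in $\overline{\mathcal D}$ is the loop $F_1\to F_5\to F_1$, which exists only if $\mathcal U=\mathcal S$. Every limit set in $\overline{\mathcal D}$ of an orbit of $\mathcal D$ is a critical point, a periodic orbit or this loop.*

*Proof.* Orbits through the wall leave $\overline{\mathcal D}$ in forward time. So does the edge $Y=0$, on which $dx/ds=-(3x^2+\eta)(1-x^2)$. The point $F_7$ is a sink or a repeller, so it belongs to no chain.

If $b\ge6$, the only orbit leaving $F_1$ goes to $F_4$, and the only orbit leaving $F_4$ is the edge $Y=0$. There is then no closed chain. If $b<6$, then $F_4$ is a source, the only orbit leaving $F_1$ goes to $F_5$, and the only orbit leaving $F_5$ is $\mathcal U$. The last assertion follows from the Poincaré–Bendixson theorem [17]. ∎

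Orbits leave $\mathcal D$ only in forward time, so every orbit has a past limit set.

### 4.2 The periodic orbit and the global phase portrait

The next proof adapts the method of [16]. We give it in full because $f/g$ need not be monotone between $x_m$ and $x_*$, and because we need hyperbolicity.

**Lemma 2.** *There is at most one periodic orbit. If it exists, it is hyperbolic and repelling.*

*Proof.* By section 4.1 we may assume $x_*>x_m$. Every periodic orbit surrounds $F_7$. It crosses each half of the nullcline, and each half of the line $x=x_*$, exactly once. It therefore consists of two graphs over an interval $[x_L,x_R]$: an *upper arc*, where $v>\Phi$ and $x$ decreases, and a *lower arc*, where $v<\Phi$ and $x$ increases. Bendixson's criterion and (3.5) give $x_L<x_m$.

Since $F_7$ is a hyperbolic sink, there is an innermost periodic orbit $\gamma$ whenever there is one at all. It repels on its inner side, so its exponent $\chi(\gamma)=-\oint_\gamma f\,d\tau$ is non-negative.

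Consider

$$h=\frac fg=\frac{R(x)}{b}\,\frac{x-x_m}{x-x_*}.$$

This function is positive and strictly decreasing on $(0,x_m)$. On $(x_*,1)$ it decreases strictly from $+\infty$ to $0$. Let $c=h(x_L)>0$, with $x_L$ taken on $\gamma$, and let $x_1\in(x_*,1)$ solve $h(x_1)=c$. Then

$$\tilde f=f-cg$$

is positive on $(x_L,x_1)$, and negative on $(0,x_L)$ and $(x_1,1)$. Since $\oint g\,d\tau=\oint dr=0$, every periodic orbit has $\chi=-\oint\tilde f\,d\tau$. Thus $\chi(\gamma)\ge0$ forces $x_R>x_1$.

Let $\sigma$ be one revolution of an orbit outside $\gamma$, starting and ending on the line $x=x_1$ above the nullcline. We compare $\int\tilde f\,d\tau$ on $\sigma$ and on $\gamma$ in three regions.

1. For $x_L<x<x_1$, each of the two arcs contributes $\int\tilde f\,dx/(P|v-\Phi|)$. The denominator is larger on $\sigma$, so its contribution is smaller.
2. For $x<x_L$, only $\sigma$ contributes, and its contribution is negative.
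3. For $x>x_1$, the contribution is $\int(h-c)\,dr$. The integrand is negative and decreasing in $x$. The orbit $\sigma$ covers a larger range of $r$, and has larger $x$ at each common value of $r$. Its contribution is again smaller.

Hence

$$\int_\sigma\tilde f\,d\tau<\oint_\gamma\tilde f\,d\tau. \tag{4.2}$$

Suppose $\sigma$ starts at a small displacement $z>0$ in $r$ from $\gamma$. On any compact subinterval of $(x_L,x_1)$, the two upper arcs are separated by at least a constant times $z$. The gap in (4.2) is therefore at least $c_1z$ for some $c_1>0$.

Now suppose $\chi(\gamma)=0$. The return map then satisfies $\Pi(z)-z=O(z^2)$, and $\int_\sigma g\,d\tau=\Pi(z)-z$. Liouville's formula gives

$$\ln\frac{d\Pi}{dz}=\ln\frac{v_{\rm start}-\Phi(x_1)}{v_{\rm end}-\Phi(x_1)}-\int_\sigma f\,d\tau\ \ge\ c_1z+O(z^2).$$

The second derivative of $\Pi$ at $0$ is thus positive. So $\Pi(z)>z$ for small $z<0$, and $\gamma$ attracts from the inside. This contradiction proves $\chi(\gamma)>0$.

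By (4.2), every other periodic orbit also has $\chi>0$. If a second one existed, a non-periodic orbit in the annulus between the two would tend to a periodic orbit in the future. This is impossible, since all periodic orbits repel. ∎

**Theorem 1.** *For each $\beta>0$ there is a threshold $\eta_c(\beta)$, with $\eta_c=0$ for $\beta\ge\sqrt6$ and $\eta_0<\eta_c<\eta_H$ for $\beta<\sqrt6$, such that the following hold.*

1. *A periodic orbit $\Gamma$ exists if and only if $\eta_c<\eta<\eta_H$. It is unique, hyperbolic and repelling.*
2. *In this range, the basin of $F_7$ is exactly the interior of $\Gamma$. Every orbit outside $\Gamma$, except $\mathcal S$, reaches the wall in finite time. If $\beta\ge\sqrt6$, every orbit other than $F_7$ tends to $\Gamma$ as $N\to-\infty$.*
3. *For $\eta\ge\eta_H$, every orbit other than $F_7$ and $\mathcal S$ reaches the wall.*
4. *For $\eta_0<\eta\le\eta_c$, every orbit other than $\mathcal S$ tends to $F_7$ or reaches the wall. The connection $\mathcal U=\mathcal S$ occurs exactly at $\eta=\eta_c$.*

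*Proof.* Let $b\ge6$ and $\eta<\eta_H$. By section 4.1 and Lemma 1, the past limit set of any orbit other than $F_7$ is a periodic orbit. With Lemma 2, this proves statement 1 and the claim about the past.

Now let $b<6$, and put $x_5=b/6$ and $Y_5=1-x_5^2$.

*Step 1: the descent of $\mathcal U$.* Equation (3.1) can be written as

$$Y'=3YZ,\qquad Z=(x-x_5)^2+Y_5-Y.$$

Expanding the unstable manifold at $F_5$ gives

$$x=x_5-\frac{\Omega}{2x_5}+O(\Omega^2),\qquad Y=Y_5+\kappa\Omega^2+O(\Omega^3),\qquad\kappa=\frac{3Y_5}{4x_5^2(2\nu+3Y_5)}. \tag{4.3}$$

Call the maximal initial arc of $\mathcal U$ on which $x'<0$ its *descent*. By (4.3), $Z>0$ at its beginning. Since $Z'=2(x-x_5)x'-3YZ$, we have $Z>0$ throughout. So $x$ decreases and $Y$ increases, and the descent ends in one of three ways:

- (T) on the nullcline with $x>0$, possibly at $F_7$;
- (H) at $F_1$;
- (W) on the wall.

*Step 2: consequences of (T) and (W).* Suppose (T) holds with a regular endpoint. The descent, the vertical segment below its endpoint and the edge $v=0$ bound a forward invariant region, which $\mathcal U$ enters. By Lemmas 1 and 2, $\mathcal U$ tends to $F_7$. Thus (T) is equivalent to $\mathcal U\to F_7$. It implies $\eta<\eta_H$. It also excludes a periodic orbit, which would separate $F_7$ from $F_5$.

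If (W) holds, the region below the descent is backward invariant and contains $\mathcal S$. For $\eta<\eta_H$, the past limit set of $\mathcal S$ must then be a periodic orbit.

Both conditions are open in $\eta$: (T) because $F_7$ is then a hyperbolic sink, and (W) by transversality.

*Step 3: monotonicity in $\eta$.* Suppose (H) or (W) holds at $\eta_1$, and let $\eta_2>\eta_1$. In the coordinates $(Y,\Omega)$, the two vector fields differ by $(\eta_2-\eta_1)\Omega\,\partial_\Omega$. Since $Y'>0$ on the descent $\mathcal U_1$, the second field crosses $\mathcal U_1$ towards larger $\Omega$. The coefficient $\kappa$ decreases strictly with $\eta$, so $\mathcal U_2$ starts on that side and remains there.

Written as graphs over $x$, the descents therefore satisfy

$$v_2>v_1>\Phi|_{\eta_1}>\Phi|_{\eta_2}.$$

This excludes (T) at $\eta_2$. It also excludes (H), which would give $v_2/x\to b/\eta_2$ as $x\to0$, whereas $\liminf v_1/x\ge b/\eta_1$. Hence (W) holds at $\eta_2$.

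*Step 4: the threshold.* In cases (H) and (W), $v$ is largest on the descent at $x=x_*$, and $v(x_m)>\Phi_m$. Since $Y>Y_5$, this requires

$$\Phi_m<(x_5^2-x_*^2)/Y_5.$$

The inequality fails as $\eta\downarrow\eta_0$. If $\eta_0=0$, its left side diverges. If $\eta_0>0$, its right side tends to zero while its left side does not.

So (T) holds near $\eta_0$ and fails at $\eta_H$. By Steps 2 and 3 there is a unique $\eta_c\in(\eta_0,\eta_H]$ with (T) below it, (H) at it and (W) above it.

At $\eta_H$, orbits near $F_7$ spiral outwards. For slightly smaller $\eta$ one such turn persists while $F_7$ is a sink, so it encloses a periodic orbit. Hence $\eta_c<\eta_H$. There is no periodic orbit at $\eta_c$, since by hyperbolicity it would persist into the range (T). This proves statement 1.

*Step 5: the futures, for all $b$.* At $\eta_c$, the loop is the past limit set of the non-constant orbits tending to $F_7$. It therefore repels and is not a future limit set. By Lemmas 1 and 2, an orbit that avoids the wall is $\Gamma$, is $\mathcal S$, or tends to $F_7$. Statements 2–4 follow. ∎

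### 4.3 Cosmological epochs along the cycle

Averaging $(\ln\Omega)'$ over one lap of $\Gamma$ gives $\langle q\rangle=(1-\eta)/2$. For weak interaction the cycle decelerates on average, but it contains long accelerated epochs.

**Theorem 2.** *Fix $\beta>\sqrt6$ and $0<\delta<1/3$, and let $L=\ln(1/\eta)$. As $\eta\to0^+$, one lap of $\Gamma$ consists, in order, of an accelerated epoch $(Y>1-\delta)$, a stiff epoch $(x^2>1-\delta)$ and a matter epoch $(\Omega>1-\delta)$. They are joined by transitions of $O(1)$ e-folds, and their lengths are*

$$N_{\rm acc}=\frac{3L}{2(b-6)}+O(1),\qquad N_{\rm stiff}=\frac{3L}{2(b-6)}+O(1),\qquad N_{\rm mat}=\frac L2+O(1). \tag{4.4}$$

*Proof.* Constants may depend on $b$ and $\delta$, but not on $\eta$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants. We have $x_m\asymp\sqrt\eta$ and $\Phi_m\asymp\eta^{-1/2}$.

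*The upper arc.* For $x_L<x<x_*$,

$$\frac{d\ln v}{dx}=w(x)\,\frac{1+v}{v-\Phi},\qquad w=\frac{2x(k-bx)}{(1-x^2)(3x^2+\eta)}. \tag{4.5}$$

For each fixed $C$, $\int_0^{C\sqrt\eta}w\,dx=O(1)$. Also $\int_{x_m}^xw\,dx=2\ln(x/\sqrt\eta)+O(1)$, uniformly on $[x_m,x_*]$.

The fraction $(1+v)/(v-\Phi)$ exceeds $1$, and is at most $4$ when $v\ge2\Phi_m$. Since $v(x_L)<\Phi_m$, it follows that $v=O(\eta^{-1/2})$ for $x\le C\sqrt\eta$. Since $v(x_m)>\Phi_m$, it also follows that $v\ge{\rm const}\cdot x^2\eta^{-3/2}$ on $[x_m,x_*]$.

Now $\Phi\le b/(3x)$. For $C$ large and $x\ge C\sqrt\eta$, the fraction is therefore $1+O(\eta^{3/2}/x^3)$. As $w=O(1/x)$, the correction has bounded integral, and

$$v\asymp x^2\eta^{-3/2}\qquad(x_m\le x\le x_*). \tag{4.6}$$

*The stiff epoch.* Fix a small $d>0$. Follow $\Gamma$ backwards from the point $x=d$ of the upper arc, where $Y\asymp\eta^{3/2}$. On the edge $Y=0$ we have $x'\le-\frac32x(1-x^2)$. By continuous dependence, the orbit enters the box $\{Y\le d,\ \Omega\le d\}$ through $\Omega=d$ after $O(1)$ e-folds, still with $Y\asymp\eta^{3/2}$.

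Inside the box,

$$(\ln Y)'=-(b-6)+O(Y+\Omega),\qquad(\ln\Omega)'=3+\eta+O(Y+\Omega).$$

Both variables change exponentially, so $\int(Y+\Omega)\,dN=O(1)$. The backward orbit leaves through $Y=d$ after $N_{\rm stiff}=3L/[2(b-6)]+O(1)$ e-folds, with $\ln\Omega=-3N_{\rm stiff}+O(1)$.

It then follows the edge $\Omega=0$, where $x'=\frac12(b-6x)(1-x^2)$, back to $x=d$ in $O(1)$ e-folds. For $v\le1$ and $\sqrt\eta\le x\le d$, equation (3.2) bounds $x'$ below by a positive constant. Another $O(1)$ e-folds therefore bring the orbit to the point $x=\sqrt\eta$ of the lower arc. There $\ln v=-3N_{\rm stiff}+O(1)$.

*The matter and accelerated epochs.* We follow the rest of the lap forwards, using $(\ln v)'=bx-k$. On the upper arc from $x=d$ to $x=\sqrt\eta$, (4.6) shows that $\ln v$ drops by $L+O(1)$. It also gives

$$\int x\,dN=O\!\left(\int\eta^{3/4}v^{1/2}\,\frac{dv}{v}\right)=O(1).$$

This part therefore lasts $L/3+O(1)$ e-folds.

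On the remaining part $x\le\sqrt\eta$, so $(\ln v)'=-3+O(\sqrt\eta)$. The ratio $v$ falls from order $\eta^{-1/2}$ to order one in $L/6+O(1)$ e-folds. It reaches its final value in another $N_{\rm stiff}+O(1)$ e-folds.

For $d$ small, large $v$ gives $\Omega>1-\delta$ and small $v$ gives $Y>1-\delta$. In the latter case $q\le-1+3\delta<0$. This proves (4.4). ∎

The passage from matter domination to acceleration occurs where $x\le\sqrt\eta$. There $q=-1+\frac32\Omega+O(\eta)$ and $(\ln v)'=-3+O(\sqrt\eta)$, which are the $\Lambda$CDM relations up to the stated errors.

We next treat the values used in [9], without taking a limit.

**Proposition.** *For $\beta=3.442$ and $\eta=0.01$, the cycle $\Gamma$ exists. Each lap contains a stage with $\Omega>0.95$ and a stage with $q<0$.*

*Proof.* Here $\beta>\sqrt6$ and $\eta<\eta_H\approx0.47$, so $\Gamma$ exists. Direct substitution gives

$$8.43<b<8.44,\qquad0.354<x_*<0.355,\qquad x_m<0.06,$$
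$$v_*:=\Phi(x_*)<5.8,\qquad\Phi_m\ge\Phi(0.06)>23.$$

At $x=x_m$ on the upper arc, $v>23$. Hence $\Omega=(1-x^2)v/(1+v)>0.95$ there.

Define

$$E=\int_{x_*}^x\frac gP\,dx+G(v),\qquad G(v)=\ln(1+v)+v_*\ln(1+1/v).$$

The function $G$ decreases for $v<v_*$ and increases for $v>v_*$. By (3.4), $dE/d\tau=g\,[\Phi(x)-\Phi(x_*)]$, which is non-positive for $x\ge x_m$.

Let $\bar v$ be the value of $v$ at $x=1/4$ on the lower arc. From this point the orbit reaches $x=x_m$ on the upper arc without leaving $x\ge x_m$. Therefore

$$G(\bar v)-G(23)\ge\int_{0.06}^{0.16}w\,dx\ge\frac{1.6}{3}\ln\frac{0.0868}{0.0208}>0.73.$$

On the other hand,

$$G(26/19)-G(23)=v_*\ln\frac{1035}{624}-\ln\frac{456}{45}<5.8\times0.51-2.3<0.66.$$

So $\bar v$ lies outside $[26/19,\,23]$. Since $\bar v<\Phi(1/4)<9$, we obtain $\bar v<26/19$. Then $\Omega<13/24$, and $q<-1+\frac{13}{16}+\frac3{16}=0$. ∎

### 4.4 The non-minimally coupled case

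We return to (3.1)–(3.2), with initial data $(\phi,x,\Omega)$.

We use the following theorem of Thieme [18]. Let a planar vector field converge, locally uniformly as time tends to infinity, to an autonomous field with finitely many equilibria. Then the future limit set of a bounded solution satisfies one of three alternatives for the limiting field:

- it is an equilibrium;
- it is a union of periodic orbits, possibly with centres that they surround;
- it contains equilibria joined within it in a closed chain.

**Theorem 3.** *Let $A$ and $V$ satisfy (2.3), and let $\eta_0<\eta<3$ with $\eta\ne\eta_c,\eta_H$. Every solution with $\dot\phi>0$ has exactly one of the following futures:*

- *(a) it reaches the wall in finite time;*
- *(b) $\phi\to\phi_\infty<\infty$ and $H^2\to V(\phi_\infty)/3A(\phi_\infty)$;*
- *(c) $\phi\to\infty$ and $(x,\Omega)\to F_7$;*
- *(d) $\phi\to\infty$ and $(x,\Omega)\to\Gamma$.*

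*Moreover:*

1. *Future (a) holds on a non-empty open set of data. So does (c) if $\eta<\eta_H$.*
2. *Future (d) occurs if and only if $\eta_c<\eta<\eta_H$. In this range, for any $n$ and any tolerance, a non-empty open set of solutions follows $\Gamma$ for $n$ laps, with $A-1$ and $M$ within that tolerance, and then has future (c).*
3. *The data with future (d) have measure zero, as do those with future (c) if $\eta>\eta_H$. The same holds for (b) if every critical point of $AV$ is a non-degenerate maximum.*

The last condition holds for (2.4). There $AV$ has no critical point if $\mathcal F_0\ge0$, and a single non-degenerate maximum if $\mathcal F_0<0$.

*Proof.* **Classification.** Suppose the wall is not reached, so that $N\to\infty$.

First let $\phi$ be bounded. The function $K$ decreases and $3K^2\ge AV$, so $K$ has a positive limit. Since $\rho\propto e^{-kN}$, we get $\Omega\to0$. Also $Y$ converges, and hence so does $x$. The limit of $x$ is zero because $\int x\,dN<\infty$. This gives (b).

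We need one estimate. If $(x,\Omega)\to(0,0)$ and $B\to B_\infty>0$, then eventually

$$x<6\eta\Omega/B_\infty. \tag{4.7}$$

Indeed, at late times $\Omega$ decreases exponentially, and (3.2) gives $x'\ge B_\infty/3-\eta\Omega/x$. If (4.7) failed at such a time, then $x'\ge B_\infty/6$ would hold from then on. This contradicts $x\to0$.

Now let $\phi\to\infty$. In the time $s$, the equations for $(x,\Omega)$ converge to (3.3). By Thieme's theorem and Lemmas 1 and 2, the limit set is $\Gamma$ or a critical point. It cannot be $F_4$ or $F_5$, near which $\Omega$ increases. It cannot be $F_1$, because (4.7) would make $\phi$ converge. This leaves (c) and (d).

**Statement 1.** The flow is transverse to the wall, so (a) is open and holds for data near the wall.

For $\eta<\eta_H$, choose a small ellipse around $F_7$ across which the planar flow points strictly inwards. The full flow does the same for all sufficiently large $\phi$. A solution entering the ellipse at such $\phi$ stays there and has future (c). Hence (c) is non-empty and open.

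**Statement 2.** Choose a closed annulus around $\Gamma$ such that the planar flow exits strictly through both boundary curves. The full flow does the same for large $\phi$. At one such value of $\phi$, take a path of initial data joining the two curves. The data that exit through the inner curve and those that exit through the outer curve form disjoint, non-empty, relatively open subsets of the path. By connectedness some solution never exits, and it has future (d).

Next, choose a planar orbit inside $\Gamma$, close enough to follow it for $n$ laps. By Theorem 1, it enters the ellipse after a finite time. The full solution with the same initial $(x,\Omega)$ and sufficiently large initial $\phi$ stays uniformly close to it during that time. So do all solutions with nearby data.

**Statement 3.** Let $\Delta$ be the divergence of the flow in the coordinates $(\phi,x,\Omega)$ and the time $N$. In case (d), the time average of $\Delta$ tends to the exponent of $\Gamma$ divided by its period, which is positive. In case (c) with $\eta>\eta_H$, $\Delta$ tends to the positive trace at $F_7$. In case (b) with $B(\phi_\infty)>0$, the estimate (4.7) gives

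$$\Delta=\frac{\eta\Omega}{2x^2}+O(1)\to\infty .$$

In each case, the Jacobian of the flow satisfies $J_N\ge e^{N/j}$ for all $N\ge j$, for some integer $j$. Let $\mathcal Z$ be the set of data that satisfy this bound for a given $j$ and have $\phi$ in a given compact interval. Its image at time $N$ has volume at least $e^{N/j}|\mathcal Z|$. That image lies in a region of volume $O(N)$, since $\phi'$ is bounded. Hence $|\mathcal Z|=0$, and countably many such sets cover the data in question.

It remains to consider (b) with $B(\phi_\infty)\le0$. The hypothesis on $AV$ then gives $B\le0$ just to the left of $\phi_\infty$. At late times, (3.1) and (3.2) yield

$$(x^2)'\le-5x^2-\tfrac12\eta\Omega,\qquad\Omega\ge{\rm const}\cdot e^{-4N}.$$

These inequalities force $e^{5N}x^2$ to become negative, so this case does not occur. ∎

Theorem 3 and the Proposition apply to the parameters $(\alpha,\beta,\eta)=(0.251,\,3.442,\,0.01)$ of [9], for any $\mathcal F_0$. For every $n$, an open set of solutions has at least $n$ accelerated epochs, separated by epochs with $\Omega_m>0.95$, and ends with $q\to0.495$. There are also solutions with infinitely many such epochs in the future.

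## 5 Conclusions

We have determined the global future dynamics of the interacting scalar non-metricity model on the branch $\dot\phi>0$, in the range where its scaling solution exists.

In the minimally coupled limit, a unique repelling cycle is born at the Hopf threshold (4.1) and exists for $\eta_c<\eta<\eta_H$. For $\beta<\sqrt6$ the lower threshold is a heteroclinic connection. For $\beta\ge\sqrt6$ the cycle persists down to arbitrarily weak interaction, and it is the past limit of every solution except the scaling solution. Its interior is the basin of the scaling solution. Outside it, one orbit stalls in de Sitter space and all others become singular.

The history proposed by Roy and Paul therefore occurs, and it can repeat. Inflation and late acceleration are the same stage of successive laps, with lengths given by (4.4) for weak interaction. Theorem 3 establishes this for the non-minimal model and for every coupling and potential satisfying (2.3). For the model (2.4), away from the two thresholds, almost every solution tends to the scaling solution or reaches the wall.

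These results concern homogeneous solutions without radiation. The threshold $\eta_c$ is characterized uniquely for $\beta<\sqrt6$, but not in closed form. Since $\Gamma$ repels, following it for many future laps requires finely tuned data. We have not compared the model with observations or studied inhomogeneous perturbations.
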